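# A short proof of radial scattering for the mass-critical fractional Hartree equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Herr and Yang proved global well-posedness and scattering for the mass-critical fractional Hartree equation on $\mathbb R^3$, for small radial $L^2$ data and all orders $1<\alpha\le 2$. We give a short, self-contained proof. The Hartree potential of a radial free wave lies in $L^1_tL^\infty_x$, so the nonlinearity can be estimated directly in $L^1_tL^2_x$. For $\alpha<2$ this follows from an elementary geometric inequality and Plancherel's theorem in time. The endpoint $\alpha=2$ also uses the one-dimensional Hardy inequality. The argument extends to all dimensions $n\ge3$ and all $1<\alpha<n$.

## 1. Introduction

Let $\sigma\in\mathbb R$, $K(x)=|x|^{-\alpha}$ and $S(t)=e^{-it(-\Delta)^{\alpha/2}}$. We study
$$
-i\partial_tu+(-\Delta)^{\alpha/2}u=\sigma\,(K*|u|^2)\,u,\qquad u(0)=\varphi,
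$$
on $\mathbb R^3$, in its integral form
$$
u(t)=S(t)\varphi+i\sigma\int_0^tS(t-s)\big[(K*|u|^2)u\big](s)\,ds. \tag{1}
$$
For $f\in L^2(\mathbb R^3)$ put
$$
N(f)=\sup_{x\in\mathbb R^3}\Big(\int_{\mathbb R^3}\frac{|f(y)|^2}{|x-y|^{\alpha}}\,dy\Big)^{1/2}\in[0,\infty].
$$
Thus $N(f)^2$ is the supremum of the potential generated by $f$. Let $Z$ be the space of all $u\in C_b(\mathbb R;L^2_{\rm rad})$ such that $t\mapsto N(u(t))$ lies in $L^2(\mathbb R)$.

**Theorem 1.** *Let $1<\alpha\le2$ and $\sigma\in\mathbb R$. There is $\delta>0$ such that the following hold for $\varphi\in L^2_{\rm rad}(\mathbb R^3)$ with $\|\varphi\|_2\le\delta$.*

1. *Equation (1) has a global solution $u\in Z\subset C_b(\mathbb R;L^2_{\rm rad})$.*
2. *It is the only solution in $C(\mathbb R;L^2)$ with $N(u)\in L^2_{\rm loc}(\mathbb R)$.*
3. *The map $\varphi\mapsto u\in Z$ is real-analytic, and in particular smooth.*
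4. *There are $\varphi_\pm\in L^2_{\rm rad}$ with $\|u(t)-S(t)\varphi_\pm\|_2\to0$ as $t\to\pm\infty$.*

This is the main theorem of Herr and Yang [5, Theorem 1.1], with an explicit uniqueness class. A competing solution in part 2 need not be small or radial.

### Previous results

For $\alpha=2$, small-data scattering follows from the classical Strichartz estimates and needs no symmetry; see Miao, Xu and Zhao [10]. For large data in that case, see the recent work of Ma, Miao, Rosenzweig and Zheng [9].

Cho, Hajaiej, Hwang and Ozawa [1] treated small radial data for $\frac{2n}{2n-1}<\alpha<2$ using radial Strichartz estimates. In three dimensions this range is $\frac65<\alpha<2$.

Herr and Yang [5] reached all $1<\alpha\le2$. To my knowledge, theirs is the only earlier proof for the full range. They prove a frequency-localized bilinear estimate for radial free waves and transfer it to the space $V^2$. They then combine it with Strichartz estimates, sum over dyadic frequencies, and conclude by $U^2$–$V^2$ duality.

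### What is new

We replace all of these steps by one linear estimate.

**Lemma 2.** *Let $1<\alpha\le2$. There is $A=A(\alpha)>0$ such that*
$$
\int_{\mathbb R}N(S(t)\varphi)^2\,dt\le A^2\|\varphi\|_2^2\qquad\text{for all }\varphi\in L^2_{\rm rad}(\mathbb R^3).
$$

Sections 2 and 3 contain the entire proof of Lemma 2 and Theorem 1. They use no dispersive, Strichartz or bilinear restriction estimate, no frequency decomposition, no $U^p$ or $V^p$ space, and no result of [5]. Section 4, which is not needed for Theorem 1, recovers the large-data local theorem of [5] and extends Theorem 1 to $n\ge3$ and $1<\alpha<n$.

The ingredients are classical, and we reprove them.

- The spherical-mean bound (2) is a variant of Newton's theorem; see [2, 3, 4].
- For $\alpha<2$ it reduces Lemma 2 to the radial case of the smoothing estimate of Kato and Yajima [6] and Watanabe [11]. Proving such estimates by Plancherel's theorem in time is standard; see for example [8].
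- Cho, Ozawa, Sasaki and Shim [4] combined weighted $L^2$ estimates with radial potential bounds for the semirelativistic equation. At higher regularity, [1] also places the potential in $L^1_tL^\infty_x$.
- For $\alpha=2$, Lemma 2 also follows from the Lorentz-space form of the endpoint Strichartz estimate [7], which we avoid.

The contribution here is the observation that these elementary tools settle the problem at the critical regularity $L^2$, over the whole range of $\alpha$.

## 2. Proof of Lemma 2

By monotone convergence, $N$ is the supremum of the continuous seminorms
$$
f\mapsto\big\|\min\{K(x-\cdot),k\}^{1/2}f\big\|_2,\qquad x\in\mathbb R^3,\ k\in\mathbb N.
$$
Hence $N$ is lower semicontinuous on $L^2$, and it satisfies the triangle inequality for sums and for $L^2$-valued integrals.

By density and Fatou's lemma, we may therefore assume that $\widehat\varphi\in C_c^\infty(\mathbb R^3\setminus\{0\})$. With $r=|x|$, Fourier inversion in polar coordinates gives
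$$
w(t,r):=r\,S(t)\varphi(x)=\int_0^\infty e^{-it\rho^\alpha}\sin(r\rho)\,g(\rho)\,d\rho,\qquad g(\rho)=\frac{\rho\,\widehat\varphi(\rho)}{2\pi^2}.
$$
Here $\|\varphi\|_2^2=2\pi^2\|g\|_{L^2(0,\infty)}^2$.

We use two facts. First, if $\theta$ is the angle between $x$ and $\omega\in\mathbb S^2$, then $|x-r\omega|\ge r\sin\theta$. (For $x=0$, measure $\theta$ from any axis.) So for $0<\beta<2$ and every $x$,
$$
\int_{\mathbb S^2}\frac{d\omega}{|x-r\omega|^{\beta}}\le \frac{c_\beta}{r^{\beta}},\qquad c_\beta=2\pi\int_0^\pi(\sin\theta)^{1-\beta}\,d\theta<\infty. \tag{2}
$$

Second, let $G$ be continuous and compactly supported in $(0,\infty)$, with values in a Hilbert space. The substitution $\tau=\rho^\alpha$ and Plancherel's theorem give
$$
\int_{\mathbb R}\Big\|\int_0^\infty e^{-it\rho^\alpha}G(\rho)\,d\rho\Big\|^2dt=\frac{2\pi}{\alpha}\int_0^\infty\|G(\rho)\|^2\rho^{1-\alpha}\,d\rho. \tag{3}
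$$

### The case $1<\alpha<2$

By (2) with $\beta=\alpha$,
$$
N(S(t)\varphi)^2=\sup_x\int_0^\infty|w(t,r)|^2\int_{\mathbb S^2}\frac{d\omega}{|x-r\omega|^\alpha}\,dr\le c_\alpha\int_0^\infty\frac{|w(t,r)|^2}{r^\alpha}\,dr .
$$
Integrate in $t$, apply the scalar case of (3) for each $r$, and substitute $s=r\rho$:
$$
\int_{\mathbb R}N(S(t)\varphi)^2dt
\le\frac{2\pi c_\alpha}{\alpha}\int_0^\infty|g(\rho)|^2\int_0^\infty\frac{\sin^2(r\rho)}{(r\rho)^\alpha}\,\rho\,dr\,d\rho
=\frac{c_\alpha}{\pi\alpha}\Big(\int_0^\infty\frac{\sin^2s}{s^\alpha}\,ds\Big)\|\varphi\|_2^2 .
$$
The last integral converges because $1<\alpha<3$.

### The case $\alpha=2$

Since (2) is unavailable for $\beta=2$, we absorb part of the singularity with Hardy's inequality on the line. For $0<\gamma<\frac12$, $r_0\in\mathbb R$ and $\psi\in H^\gamma(\mathbb R)$,
$$
\int_{\mathbb R}\frac{|\psi(r)|^2}{|r-r_0|^{2\gamma}}\,dr\lesssim_\gamma\int_{\mathbb R}|\xi|^{2\gamma}|\widehat\psi(\xi)|^2\,d\xi=:\|\psi\|_{\dot H^\gamma}^2 . \tag{4}
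$$
We recall the proof. By density and Fatou's lemma, take $\psi$ Schwartz, and fix $p\in(2\gamma,1)$. The Fourier transform of $|r|^{-2\gamma}$ is a multiple of $|\xi|^{2\gamma-1}$. So the left side of (4) is at most a constant times
$$
\iint\frac{|\widehat\psi(\xi)||\widehat\psi(\eta)|}{|\xi-\eta|^{1-2\gamma}}\,d\eta\,d\xi
\le\iint\frac{|\widehat\psi(\xi)|^2\,|\xi/\eta|^{p}}{|\xi-\eta|^{1-2\gamma}}\,d\eta\,d\xi
=C\|\psi\|^2_{\dot H^\gamma},
$$
by the arithmetic–geometric mean inequality, symmetry and scaling.

Now define $W(t,r)=r^{-3/4}w(t,r)$ and $h(r)=r^{-3/4}\sin r$ for $r>0$, and extend both by zero to $r\le0$. We have
$$
|x-r\omega|^{-2}\le\big|r-|x|\big|^{-1/2}\,|x-r\omega|^{-3/2}.
$$
Thus (2) with $\beta=\frac32$ and (4) with $\gamma=\frac14$ give
$$
N(S(t)\varphi)^2\le c_{3/2}\sup_x\int_{\mathbb R}\frac{|W(t,r)|^2}{|r-|x||^{1/2}}\,dr\lesssim\|W(t)\|^2_{\dot H^{1/4}}. \tag{5}
$$

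The function $h$ belongs to $H^{1/4}(\mathbb R)$. Indeed, $h\in L^2$ is locally absolutely continuous, and $|h'(r)|\le2r^{-3/4}$ for $r>0$. Hence $h'\in L^1+L^2$, so $\xi\widehat h\in L^\infty+L^2$. It follows that $\int_{|\xi|>1}|\xi|^{-3/2}|\xi\widehat h(\xi)|^2d\xi<\infty$.

Finally,
$$
W(t)=\int_0^\infty e^{-it\rho^2}\rho^{3/4}g(\rho)\,h(\rho\,\cdot)\,d\rho,\qquad
\|h(\rho\,\cdot)\|^2_{\dot H^{1/4}}=\rho^{-1/2}\|h\|^2_{\dot H^{1/4}} .
$$
Apply (3) in the Hilbert space $\dot H^{1/4}(\mathbb R)$. The powers of $\rho$ cancel, since $\frac32-\frac12-1=0$, and we obtain
$$
\int_{\mathbb R}\|W(t)\|_{\dot H^{1/4}}^2\,dt=\pi\,\|h\|^2_{\dot H^{1/4}}\|g\|_2^2 .
$$
Together with (5), this proves the lemma. ∎

## 3. Proof of Theorem 1

Give $Z$ the norm
$$
\|u\|_Z=\max\Big\{\sup_t\|u(t)\|_2,\ A^{-1}\|N(u)\|_{L^2(\mathbb R)}\Big\}.
$$
It is complete, by lower semicontinuity of $N$ and Fatou's lemma.

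Lemma 2 says that $\|S(\cdot)\varphi\|_Z=\|\varphi\|_2$. For $G\in L^1(\mathbb R;L^2_{\rm rad})$ we have
$$
N\Big(\int_0^tS(t-s)G(s)\,ds\Big)\le\int_{\mathbb R}N\big(S(t-s)G(s)\big)\,ds .
$$
Minkowski's inequality, Lemma 2 and the unitarity of $S$ therefore give
$$
\Big\|\int_0^tS(t-s)G(s)\,ds\Big\|_Z\le\|G\|_{L^1_tL^2_x}. \tag{6}
$$

**The nonlinearity.** Put $F(f_1,f_2,f_3)=\big(K*(f_1\overline{f_2})\big)f_3$. By Cauchy–Schwarz,
$$
|K*(f_1\overline{f_2})|^2\le(K*|f_1|^2)(K*|f_2|^2), \tag{7}
$$
and hence
$$
\|F(f_1,f_2,f_3)\|_2\le N(f_1)N(f_2)\|f_3\|_2 . \tag{8}
$$
For $u_1,u_2,u_3\in Z$, the function $F(u_1,u_2,u_3)$ is radial. It is measurable in $t$, being for almost every $t$ the $L^2$ limit of the continuous functions obtained by replacing $K$ with $\min\{K,k\}$. Set
$$
J(u_1,u_2,u_3)(t)=\int_0^tS(t-s)F(u_1,u_2,u_3)(s)\,ds .
$$
Then (6), (8) and Cauchy–Schwarz in $t$ yield
$$
\|J(u_1,u_2,u_3)\|_Z\le\|F(u_1,u_2,u_3)\|_{L^1_tL^2_x}\le A^2\|u_1\|_Z\|u_2\|_Z\|u_3\|_Z . \tag{9}
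$$

**Existence.** Choose $0<\delta\le1$ with $24|\sigma|A^2\delta^2\le1$. On the ball $\|u\|_Z\le2\delta$, estimate (9) shows that $u\mapsto i\sigma J(u,u,u)$ is bounded by $\delta/3$ and has Lipschitz constant at most $1/2$. So whenever $\|\varphi\|_2<\frac32\delta$, the map
$$
u\mapsto S(\cdot)\varphi+i\sigma J(u,u,u)
$$
is a contraction of this ball into its interior. Its fixed point solves (1).

**Analyticity.** The map $(\varphi,u)\mapsto u-S(\cdot)\varphi-i\sigma J(u,u,u)$ is a continuous polynomial between real Banach spaces. On the ball, its derivative in $u$ is within $1/2$ of the identity, and so is invertible. By the analytic implicit function theorem, the fixed point is a real-analytic function of $\varphi$ on $\{\|\varphi\|_2<\frac32\delta\}$.

**Scattering.** By (9), $F(u,u,u)\in L^1(\mathbb R;L^2_{\rm rad})$. Hence, as $t\to\pm\infty$, $S(-t)u(t)$ converges in $L^2_{\rm rad}$ to
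$$
\varphi_\pm=\varphi+i\sigma\int_0^{\pm\infty}S(-s)F(u,u,u)(s)\,ds .
$$
Since $S(t)$ is unitary, this proves part 4.

**Uniqueness.** In (8), the $L^2$ norm may be placed on any one of the three factors. Indeed, by (7) and Tonelli's theorem,
$$
\begin{aligned}
\|F(f_1,f_2,f_3)\|_2^2&\le N(f_1)^2\int(K*|f_2|^2)\,|f_3|^2\\
&=N(f_1)^2\int|f_2|^2\,(K*|f_3|^2)\le N(f_1)^2N(f_3)^2\|f_2\|_2^2 ,
\end{aligned}
$$
and the same argument applies with the roles of $f_1$ and $f_2$ exchanged. None of this uses radial symmetry.

Let $u,v\in C(\mathbb R;L^2)$ solve (1) with the same datum, and suppose $N(u),N(v)\in L^2_{\rm loc}$. With $d=u-v$,
$$
F(u,u,u)-F(v,v,v)=F(u,u,d)+F(u,d,v)+F(d,v,v).
$$
Therefore
$$
\|d(t)\|_2\le|\sigma|\,\Big|\int_0^t\big(N(u)^2+N(u)N(v)+N(v)^2\big)(s)\,\|d(s)\|_2\,ds\Big| .
$$
The coefficient is locally integrable, so Gronwall's inequality gives $d=0$. ∎

## 4. Two by-products

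### Large data

The same argument gives the local theorem [5, Theorem 1.2]. Let $P_{\le\Lambda}$ be the usual radial Fourier cutoff, with symbol supported in $\{|\xi|\le2\Lambda\}$. Put $P_{>\Lambda}=1-P_{\le\Lambda}$, and let $\delta$ be as in Section 3.

**Corollary 3.** *Let $1<\alpha\le2$ and $R,\Lambda\ge1$. Suppose that $\varphi\in L^2_{\rm rad}(\mathbb R^3)$ satisfies $\|\varphi\|_2\le R$ and $\|P_{>\Lambda}\varphi\|_2\le\delta^2/(2R)$. Let $I=[-T,T]$, where $T=cR^{-4}\Lambda^{-\alpha}$ and $c=c(\alpha,\sigma)>0$ is sufficiently small. Then (1) has a unique solution $u\in C(I;L^2_{\rm rad})$ with $N(u)\in L^2(I)$, and it depends real-analytically on $\varphi$.*

*Proof.* Work on $I$, and replace $A$ in the definition of the norm by $\kappa=A\delta^2R^{-2}\le A$. The bound for $J$ in (9) then holds with constant $A\kappa$, and $24|\sigma|A\kappa R^2\le1$. So the argument of Section 3 applies with $R$ in place of $\delta$, provided that
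$$
\|N(S(\cdot)\varphi)\|_{L^2(I)}\le\kappa R=A\delta^2/R. \tag{10}
$$
Splitting $K$ at $|x|=1/\Lambda$ gives
$$
N(f)^2\lesssim\Lambda^{\alpha-3}\|f\|_\infty^2+\Lambda^\alpha\|f\|_2^2 .
$$
If $\widehat f$ is supported in $\{|\xi|\le2\Lambda\}$, then $\|f\|_\infty^2\lesssim\Lambda^3\|f\|_2^2$. Apply these bounds to $S(t)P_{\le\Lambda}\varphi$, and apply Lemma 2 to $P_{>\Lambda}\varphi$. The left side of (10) is then at most
$$
CT^{1/2}\Lambda^{\alpha/2}R+\frac{A\delta^2}{2R}.
$$
This gives (10) for small $c$. ∎

### Higher dimensions and higher orders

**Theorem 4.** *Lemma 2 and Theorem 1 hold on $\mathbb R^n$ for every $n\ge3$ and $1<\alpha<n$, with constants that also depend on $n$.*

*Proof.* Section 3 uses $n$ and $\alpha$ only through Lemma 2, so it suffices to prove that lemma. As before, assume $\widehat\varphi\in C_c^\infty(\mathbb R^n\setminus\{0\})$. Choose
$$
\max\{1,\alpha-1\}<\beta<\min\{\alpha,n-1\},\qquad\gamma=\frac{\alpha-\beta}2\in\Big(0,\frac12\Big).
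$$
Since $\beta<n-1$, the integral $\int_0^\pi(\sin\theta)^{n-2-\beta}d\theta$ is finite. Thus the bound in (2) holds on $\mathbb S^{n-1}$, with a different constant.

Let $j(r)=\int_{\mathbb S^{n-1}}e^{ir\omega_1}d\omega$. Define, for $r>0$,
$$
W(t,r)=r^{(n-1-\beta)/2}\,(S(t)\varphi)(r),\qquad h(r)=r^{(n-1-\beta)/2}j(r),
$$
and extend both by zero. Fourier inversion gives
$$
W(t)=\int_0^\infty e^{-it\rho^\alpha}\rho^{\beta/2}g(\rho)\,h(\rho\,\cdot)\,d\rho,\qquad g(\rho)=(2\pi)^{-n}\rho^{(n-1)/2}\widehat\varphi(\rho),
$$
and $\|g\|_2$ is a constant multiple of $\|\varphi\|_2$.

We use the standard Bessel bound $|j(r)|+|j'(r)|\lesssim(1+r)^{-(n-1)/2}$. Since $\beta<n-1$, the function $h$ is locally absolutely continuous on $\mathbb R$. Since $\beta>1$, both $h$ and $h'$ are square-integrable on $(1,\infty)$. Hence $h\in L^2$ and $\xi\widehat h\in L^\infty+L^2$. As $\gamma<\frac12$, it follows that $h\in H^\gamma(\mathbb R)$.

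The inequality $|x-r\omega|^{-\alpha}\le|r-|x||^{-2\gamma}|x-r\omega|^{-\beta}$, together with (2) and (4), gives
$$
N(S(t)\varphi)^2\lesssim\|W(t)\|^2_{\dot H^\gamma}.
$$
Finally, $\|h(\rho\,\cdot)\|^2_{\dot H^\gamma}=\rho^{2\gamma-1}\|h\|^2_{\dot H^\gamma}$ and $\beta+(2\gamma-1)+(1-\alpha)=0$. So (3) yields
$$
\int_{\mathbb R}\|W(t)\|^2_{\dot H^\gamma}\,dt=\frac{2\pi}\alpha\,\|h\|^2_{\dot H^\gamma}\|g\|_2^2 .
$$
This proves Lemma 2 on $\mathbb R^n$, and with it the theorem. ∎
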